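\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ks}{\mathbb{K}^{sep}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rkPic}{\operatorname{rkPic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\mult}{\operatorname{mult}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title{Birational maps between del Pezzo surfaces of degree~$4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
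Shramov and Trepalin proved that two birational del Pezzo surfaces of degree~$4$ over an arbitrary field are isomorphic if one of them has Picard rank~$1$. We give a short self-contained proof of this theorem. It uses the geometry of six points in the plane, Galois descent for a single isomorphism, and the Noether--Fano inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{del Pezzo surface} is a smooth projective geometrically integral surface $S$ such that~$-K_S$ is ample; its \emph{degree} is $K_S^2$. Del Pezzo surfaces of Picard rank~$1$ and degree at most~$3$ are determined by their function fields, a fact which goes back to B.\,Segre and Yu.\,I.\,Manin, see~\cite{Manin}. In degree~$4$, birational maps were described by V.\,A.\,Iskovskikh~\cite{Isk72,Isk96} over perfect fields, and in~\cite{BFSZ} over arbitrary fields. Here one can blow up a rational point, apply elementary transformations to the resulting conic bundle, and contract a curve. This produces a del Pezzo surface of degree~$4$ again, and it is not obvious which one. The answer was found by C.\,Shramov and A.\,Trepalin.

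\begin{theorem}[{\cite[Theorem~1.2]{ST}}]
\label{theorem:main}
Let $S$ and $T$ be birational del Pezzo surfaces of degree~$4$ over an arbitrary field $\KK$. If $\rkPic(S)=1$, then $S\cong T$.
\end{theorem}

The proof in~\cite{ST} rests on the biregular classification of del Pezzo surfaces of degree~$4$ due to A.\,N.\,Skorobogatov~\cite{Sko}, which is first extended to all fields. The classifying data are the discriminant of the pencil of quadrics through the surface and the scheme of lines, viewed as a torsor over a finite group scheme. These data are followed along a chain of Sarkisov links by means of actions of the Weyl group $\mathrm{W}(\mathrm{D}_5)$. Another proof, valid over perfect fields of characteristic different from~$2$, combines the atomic decompositions of A.\,Elagin, J.\,Schneider, and E.\,Shinder with a categorical Torelli theorem, see~\cite[Theorem~5.5]{ESS} and~\cite[Theorem~C]{Elagin}.

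The goal of this paper is to prove Theorem~\ref{theorem:main} directly. The main step is Proposition~\ref{proposition:key}, which compares the surfaces at the two ends of the construction above. Over the separable closure, each of them is a blow up of five points on a plane conic. One reflection of the plane identifies these points with the discriminant of the conic bundle, so the two surfaces become isomorphic. The components of the degenerate fibers then single out one isomorphism, which is therefore defined over~$\KK$. The argument is the same in all characteristics, and involves no pencils of quadrics, torsors, Weyl groups, or derived categories.

If one quotes the Sarkisov program and the classification of links from~\cite{BFSZ}, as is done in~\cite{ST}, then Proposition~\ref{proposition:key} already gives the theorem. We do not use these results. Instead, we apply the classical Noether--Fano method to a birational map of the least possible degree.

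\begin{remark}
Several ideas below come from earlier work. The statement of Proposition~\ref{proposition:key} is contained in~\cite[Corollary~6.9]{ST}. Lemma~\ref{lemma:five-points} can be extracted from~\cite[Lemmas~4.6 and~6.1]{ST}, where both quintuples are compared with the singular quadrics through the surface; cf.~\cite[Lemma~2.2]{Sko}. The sign in the proof of Proposition~\ref{proposition:key} plays the role of the equivalent markings of~\cite{ST}. Elagin also uses this parity trick, together with the ten classes of conics and Galois descent, see~\cite[\S2]{Elagin}. The untwisting in Section~\ref{section:birational} follows the method of Manin and Iskovskikh.
\end{remark}

\medskip
The paper is organized in the following way. In Section~\ref{section:plane} we prove Proposition~\ref{proposition:key}. In Section~\ref{section:NF} we recall the Noether--Fano inequality, and in Section~\ref{section:birational} we deduce Theorem~\ref{theorem:main}. Appendix~\ref{appendix:involutions} contains the standard construction of Geiser and Bertini involutions, in a form that works over imperfect fields.

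We write $\Ks$ for a separable closure of $\KK$. All surfaces are projective, geometrically integral, and regular; non-smooth ones occur only because we may have to blow up inseparable points. Points are closed, and their degrees, as well as intersection numbers, are computed over the base field. We freely use the basic theory of regular surfaces, see~\cite{Lipman} and~\cite[Chapter~9]{Liu}. In particular, rational maps can be resolved by blowing up points, and a curve $E\cong\PP^1_\LL$ with $E^2=-[\LL:\KK]$ is the exceptional curve of the blow up of a regular surface at a point with residue field $\LL$ (Castelnuovo's criterion).

\section{Plane models}
\label{section:plane}

We start with some classical facts, see~\cite[Chapter~IV]{Manin}, and~\cite{Coombes} for the case of imperfect fields. Let $S\subset\PP^4$ be an anticanonically embedded del Pezzo surface of degree~$4$ over~$\KK$. Then $S_{\Ks}$ is a blow up of $\PP^2$ at five $\Ks$-points $p_1,\ldots,p_5$, no three of them collinear. We call such a presentation, including the order of the points, a \emph{plane model} of~$S$. Denote by $h$ the pull back of the class of a line, by $e_i$ the exceptional curves, and by~$C\subset\PP^2$ the smooth conic through the points $p_i$. The lines on $S_{\Ks}$ are the curves $e_i$ and the proper transforms of $C$ and of the lines $p_ip_j$. At most two of them pass through any given point.

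Let $p$ be a $\KK$-point of $S$ that lies on no line; we denote its image in $\PP^2$ by $p$ as well. Let~$f\colon X\to S$ be the blow up of $p$, with exceptional curve $E$. Then $X$ is a smooth cubic surface, and the projection from the line $E$ is a conic bundle $\phi\colon X\to\PP^1$ with fiber class
$$
F=-K_X-E=3h-e_1-\ldots-e_5-2E.
$$
We call it the \emph{conic bundle of the pair $(S,p)$}. It has five degenerate geometric fibers~$A_i+B_i$. Here $A_i\sim h-e_i-E$ is the proper transform of the line $pp_i$, and $B_i\sim F-A_i$ is the proper transform of the conic through $p$ and the four points $p_j$ with $j\neq i$.

\begin{lemma}\label{lemma:five-points}
There is an isomorphism $C\to\PP^1$ over $\Ks$ that sends $p_i$ to $\phi(A_i)$ for all~$i$.
\end{lemma}

\begin{proof}
Identify $C$ with its proper transform on $X_{\Ks}$. Since $p\notin C$, one has $C\cdot F=6-5=1$, so $\phi$ restricts to an isomorphism $C\to\PP^1$. The line $pp_i$ cuts out a divisor $p_i+r_i$ on $C$, possibly with $r_i=p_i$. Thus $A_i$ meets $C$ at $r_i$, and $\phi(r_i)=\phi(A_i)$.

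It remains to find an automorphism of $C$ sending each $p_i$ to $r_i$. Let $q$ be a quadratic form defining $C$. Regard $p$ as a vector, and write
$$
q(v+sp)=q(v)+s\,\ell(v)+s^2q(p),
$$
where $\ell$ is a linear form. This formula shows that the reflection
$$
v\mapsto v-\frac{\ell(v)}{q(p)}\,p
$$
preserves $q$, and sends every point $v\in C$ to the residual intersection point of $C$ with the line~$pv$.
\end{proof}

\begin{lemma}\label{lemma:switch}
By changing the plane model, one can interchange $A_i$ and $B_i$ for any two indices $i$, while keeping $A_i$ and $B_i$ for the other three.
\end{lemma}

\begin{proof}
We may assume that the two indices are $1$ and $2$. Apply the quadratic transformation centered at $p_3,p_4,p_5$, and transpose the first two points. The new plane model has~$\hat h=2h-e_3-e_4-e_5$ and
$$
(\hat e_1,\ldots,\hat e_5)=(e_2,\ e_1,\ h-e_4-e_5,\ h-e_3-e_5,\ h-e_3-e_4).
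$$
Hence $\hat h-\hat e_i-E$ is the class of $B_i$ for $i\le 2$, and the class of $A_i$ for $i\ge 3$.
\end{proof}

Now we come to the main step of the proof.

\begin{proposition}\label{proposition:key}
Let $\phi\colon X\to\PP^1$ and $\phi'\colon X'\to\PP^1$ be the conic bundles of two pairs~$(S,p)$ and $(S',p')$ over $\KK$. Let $\theta\colon X\dashrightarrow X'$ be a birational map such that $\phi'\theta=\phi$. Suppose that $\theta$ is an isomorphism over an open subset of $\PP^1$ containing the images of the degenerate fibers of $\phi$. Then $S\cong S'$.
\end{proposition}

\begin{proof}
Choose plane models of $S$ and $S'$, ordered so that $\phi(A_i)=\phi'(A_i')$. For each $i$, the curve $\theta(A_i)$ is either $A_i'$ or $B_i'$. Since $5$ is odd, one of these two cases occurs an even number of times, and by Lemma~\ref{lemma:switch} we may assume that it does not occur at all. Thus there is a sign $\varepsilon=\pm1$, fixed from now on, such that
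$$
\theta_*(A_i-B_i)=\varepsilon\,(A_i'-B_i'),\qquad i=1,\ldots,5.
$$

Say that a $\Ks$-isomorphism $\psi\colon S_{\Ks}\to S'_{\Ks}$ is \emph{compatible} if
$$
\psi_*f_*(A-B)\sim\varepsilon\, f'_*\theta_*(A-B)
$$
for every degenerate fiber $A+B$ of $\phi_{\Ks}$. This condition does not depend on the order of $A$ and $B$. Since $f$, $f'$, and $\theta$ are defined over $\KK$, every $\Gal(\Ks/\KK)$-conjugate of a compatible isomorphism is compatible. So it is enough to show that there is exactly one compatible isomorphism: it will be Galois invariant, and hence defined over $\KK$.

\emph{Existence.} By Lemma~\ref{lemma:five-points}, there is an isomorphism $C\to C'$ sending $p_i$ to $p_i'$. Smooth conics are embedded by their complete anticanonical systems, so it extends to the planes. It then lifts to an isomorphism $\psi\colon S_{\Ks}\to S'_{\Ks}$ with $\psi_*h=h'$ and $\psi_*e_i=e_i'$. One has
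\begin{equation}\label{eq:difference}
f_*(A_i-B_i)\sim 2(h-e_i)+K_S,
\end{equation}
and similarly on $S'$. Therefore $\psi_*f_*(A_i-B_i)\sim f'_*(A_i'-B_i')$, so $\psi$ is compatible.

\emph{Uniqueness.} Two compatible isomorphisms differ by an automorphism of $S_{\Ks}$ that fixes the five classes~\eqref{eq:difference}. It also fixes $K_S$. Hence it fixes the classes $h-e_i$ and the class
$$
2h=K_S+\sum_{i=1}^5(h-e_i),
$$
and thus preserves each curve $e_i$. So it comes from an automorphism of $\PP^2$ fixing~$p_1,\ldots,p_5$, which must be the identity.
\end{proof}

\section{Noether--Fano inequality}
\label{section:NF}

Fix a del Pezzo surface $T\subset\PP^4$ of degree $4$ over $\KK$. Given a surface $Y$ with a birational map to $T$, denote by $\cM_Y$ the proper transform of the linear system $|-K_T|$, and by $M_Y$ its class in $\Pic(Y)$. The system $\cM_Y$ has no fixed components, so $M_Y$ is nef. The \emph{multiplicity} of $\cM_Y$ at a point is the least multiplicity of its members at this point.

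Let $g\colon\tilde Y\to Y$ be the blow up of a point of degree $d$ at which $\cM_Y$ has multiplicity $\mu$, and let $E$ be the exceptional curve. Then $M_{\tilde Y}=g^*M_Y-\mu E$, $K_{\tilde Y}=g^*K_Y+E$, and $E^2=-d$. This gives
\begin{equation}\label{eq:blow-up}
M_{\tilde Y}^2=M_Y^2-d\mu^2,\qquad -K_{\tilde Y}\cdot M_{\tilde Y}=-K_Y\cdot M_Y-d\mu.
\end{equation}

\begin{lemma}\label{lemma:NF}
One has $M_Y^2\ge 4$ and $-K_Y\cdot M_Y\ge 4$. If the multiplicity of $\cM_Y$ at every point of $Y$ is at most $m$, then
$$
M_Y^2-4\le m\,(-K_Y\cdot M_Y-4).
$$
\end{lemma}

\begin{proof}
Resolve the map $Y\dashrightarrow T$ by successive blow ups of points, of degrees $d_i$ and multiplicities $\mu_i$. On the resulting surface $W$ the class $M_W$ is the pull back of $-K_T$, so~$M_W^2=-K_W\cdot M_W=4$. By~\eqref{eq:blow-up}, we have
$$
M_Y^2-4=\sum d_i\mu_i^2,\qquad -K_Y\cdot M_Y-4=\sum d_i\mu_i.
$$
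Finally, $\mu_i\le m$ for all $i$, because multiplicities of a divisor do not increase when one passes to its proper transform under a blow up.
\end{proof}

\section{Birational maps}
\label{section:birational}

In this section we prove Theorem~\ref{theorem:main}. We keep the notation of Section~\ref{section:NF}.

\begin{lemma}\label{lemma:rank-1}
Let $S$ be a del Pezzo surface of degree $4$ over $\KK$ with $\rkPic(S)=1$. Then~$\Pic(S)=\ZZ K_S$, and no $\KK$-point of $S$ lies on a line of $S_{\Ks}$.
\end{lemma}

\begin{proof}
The group $\Pic(S)\subset\Pic(S_{\Ks})$ has no torsion, and $-K_S$ is primitive because it has degree $1$ on a line. This proves the first assertion. In particular, the degree of every curve on $S$ is divisible by $4$. The lines through a $\KK$-point, if there were any, would form a curve of degree $1$ or $2$ defined over $\KK$.
\end{proof}

Thus, for a birational map from such a surface $S$ to $T$, one has $M_S=-nK_S$ for a positive integer $n$. We call $n$ the \emph{degree} of the map.

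\begin{proposition}\label{proposition:untwisting}
Let $S$ be a del Pezzo surface of degree $4$ over $\KK$ with $\rkPic(S)=1$, and let $S\dashrightarrow T$ be a birational map of degree $n$. Suppose that $\cM_S$ has multiplicity $m>n$ at a $\KK$-point $p$. Then there exists a birational map $S\dashrightarrow T$ of degree less than $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:rank-1}, the conic bundle $\phi\colon X\to\PP^1$ of the pair $(S,p)$ is defined, and
\begin{equation}\label{eq:Pic}
\Pic(X)=\ZZ K_X\oplus\ZZ F,\qquad K_X^2=3,\qquad K_X\cdot F=-2,\qquad F^2=0.
\end{equation}
A component of a fiber is orthogonal to $F$, so its class is a multiple of $F$, and it is a pull back from $\PP^1$. Hence all fibers of $\phi$ are integral. One has
$$
M_X=-aK_X+(m-n)F,\qquad a=2n-m.
$$
Here $0<a<n$, because $4n^2-m^2=M_X^2>0$ and $m>n$.

\emph{Step 1: elementary transformations.} Let $x$ be a point of a smooth fiber $\Phi=\phi^{-1}(t)$ such that $\KK(x)=\KK(t)$. Then $\Phi\cong\PP^1_{\KK(t)}$. The \emph{elementary transformation} at $x$ blows up $x$ and contracts the proper transform of $\Phi$. It replaces $\Phi$ by another copy of $\PP^1_{\KK(t)}$ and does not change the other fibers. So the new surface is again a smooth conic bundle with integral fibers, with the same generic fiber and the same canonical degree. In particular, it satisfies~\eqref{eq:Pic}.

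Among all conic bundles $\phi'\colon X'\to\PP^1$ obtained from $X$ by finite sequences of elementary transformations, choose one for which the positive integer $-K_{X'}\cdot M_{X'}$ is the smallest. Write $K=K_{X'}$ and $M=M_{X'}$. The number $M\cdot F$ can be computed on the generic fiber, so it equals $2a$. Thus for some integer $b$ one has
$$
M=-aK+bF,\qquad M^2=3a^2+4ab,\qquad -K\cdot M=3a+2b.
$$

\emph{Step 2: one has $b\le 0$.} Suppose that $\cM_{X'}$ has multiplicity $\mu>a$ at a point $x$, and let $\Phi$ be the fiber over $t=\phi'(x)$. Then
$$
2a\deg t=M\cdot\Phi\ge\mu\cdot\mult_x\Phi\cdot\deg x.
$$
This forces $\KK(x)=\KK(t)$ and $\mult_x\Phi=1$. So $\Phi$ is an integral conic over $\KK(t)$ with a regular rational point, and hence is smooth. Make the elementary transformation at $x$. On the blow up of $x$, our linear system has degree $(2a-\mu)\deg t$ on the proper transform of $\Phi$. Therefore it acquires multiplicity $2a-\mu$ at the point to which this curve is contracted. By~\eqref{eq:blow-up}, the number $-K\cdot M$ changes by $(2a-2\mu)\deg t<0$, contrary to the choice of~$X'$.

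Thus all multiplicities of $\cM_{X'}$ are at most $a$, and Lemma~\ref{lemma:NF} gives
$$
3a^2+4ab-4\le a(3a+2b-4).
$$
This means that $ab\le 2-2a$. Since $a\ge 1$, we get $b\le 0$.

\emph{Step 3: contraction.} Put $D=-K-F$, so that $D^2=K\cdot D=-1$ and $D\cdot F=2$. One has $h^2(D)=h^0(K-D)=0$, because $(K-D)\cdot F<0$. Hence $h^0(D)\ge 1$ by the Riemann--Roch theorem. All intersection numbers with $F$ are even, so a member of $|D|$ is a sum of one integral curve $E'$ and some fibers. Write $E'\sim D-cF$ with an integer $c\ge 0$. Then
$$
0\le M\cdot E'=a+2b-2ac\le a(1-2c),
$$
which gives $c=0$. The degree of the field $H^0(E',\cO_{E'})$ over $\KK$ divides $(E')^2=-1$, so this field is $\KK$. By adjunction $E'$ has arithmetic genus $0$. As it carries a line bundle of degree~$1$, it is isomorphic to $\PP^1_\KK$.

Let $f'\colon X'\to S'$ be the contraction of $E'$ to a $\KK$-point $p'$. A regular $\KK$-point is smooth, so $S'$ is a smooth surface with $K_{S'}^2=4$. The group $\Pic(S')$ is generated by the non-zero effective class $f'_*F=-K_{S'}$, which is therefore ample. Thus $S'$ is a del Pezzo surface of degree $4$ and Picard rank $1$. Since $M_{S'}=f'_*M=-(a+b)K_{S'}$, the induced map $S'\dashrightarrow T$ has degree $a+b<n$.

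By Lemma~\ref{lemma:rank-1}, the point $p'$ lies on no line. Since $F=-K-E'$, we see that $\phi'$ is the conic bundle of the pair $(S',p')$. The map $X\dashrightarrow X'$ modifies only smooth fibers, so~$S'\cong S$ by Proposition~\ref{proposition:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Choose a birational map $\chi\colon S\dashrightarrow T$ of the least possible degree~$n$. If $n=1$, then the four-dimensional system $\cM_S$ coincides with the very ample system~$|-K_S|$, so $\chi$ is an isomorphism.

Suppose that $n>1$. Let $x\in S$ be a point at which $\cM_S$ has the largest multiplicity $m$, and put $d=\deg x$. Lemma~\ref{lemma:NF} gives $4n^2-4\le m(4n-4)$, so $m>n$. Let $f\colon Y\to S$ be the blow up of $x$. Since $4n^2-dm^2=M_Y^2>0$, one has $d\le 3$. Proposition~\ref{proposition:untwisting} excludes the case $d=1$, so $d\in\{2,3\}$.

The class
$$
-mK_Y=M_Y+(m-n)f^*(-K_S)
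$$
is positive on the exceptional curve, and also on every other curve, since $M_Y$ is nef and $-K_S$ is ample. As $K_Y^2=4-d>0$, the class $-K_Y$ is ample by the Nakai--Moishezon criterion. Let $\sigma$ be the Geiser or Bertini involution of $Y$, see Lemma~\ref{lemma:involution}. Then
$$
M_Y+\sigma^*M_Y\equiv -\lambda K_Y,\qquad \lambda=\frac{2(4n-dm)}{4-d}<2n.
$$
Pushing this forward to $S$, we find that the birational map $\chi f\sigma f^{-1}\colon S\dashrightarrow T$ has degree~$\lambda-n<n$. This contradicts the choice of $\chi$.
\end{proof}

\appendix

\section{Geiser and Bertini involutions}
\label{appendix:involutions}

The next lemma is classical when $Y$ is smooth, and in particular over perfect fields. For regular surfaces, see~\cite[Propositions~4.18 and~4.21]{BFSZ}. We include a proof in the case we need.

\begin{lemma}\label{lemma:involution}
Let $S$ be a del Pezzo surface of degree $4$ over $\KK$ with $\Pic(S)=\ZZ K_S$, and let $Y\to S$ be the blow up of a point $x$ of degree $d\in\{2,3\}$. Suppose that $L=-K_Y$ is ample. Then $Y$ has an automorphism $\sigma$ such that every divisor $D$ satisfies the numerical equivalence
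$$
D+\sigma^*D\equiv\frac{2\,L\cdot D}{L^2}\,L.
$$
\end{lemma}

\begin{proof}
Put $\delta=L^2=4-d$ and $r=2/\delta$. A hyperplane section of $S$ through $x$ gives a divisor $Z\in|L|$. The group $\Pic(Y)$ is generated by $L$ and the exceptional curve, whose intersection numbers with $L$ are $\delta$ and $d$. Both are divisible by $\delta=L\cdot Z$, and $L$ is ample, so $Z$ is integral.

By adjunction, $\omega_Z\cong\cO_Z$. Since $h^1(Y,-L)=h^1(Y,\cO_Y)=0$, one has $h^0(\cO_Z)=1$. For~$j\ge 1$, duality and the Riemann--Roch theorem give $h^1(Z,jL)=0$ and $h^0(Z,jL)=j\delta$. The exact sequences
$$
0\to\cO_Y((j-1)L)\to\cO_Y(jL)\to\cO_Z(jL)\to 0
$$
show by induction that $h^1(Y,(j-1)L)=0$. So all sections of $\cO_Z(jL)$ extend to $Y$.

Let $\cN\subset\cO_Z(rL)$ be the subsheaf generated by global sections. A non-zero map $\cN\to\cO_Z$ would be injective, which is impossible since $h^0(\cN)=2$. Hence $h^1(\cN)=0$ by duality. So $\cN$ and $\cO_Z(rL)$ have the same Euler characteristic, and therefore coincide.

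Let $s_0\in H^0(Y,L)$ be an equation of $Z$. Choose $s_1\in H^0(Y,L)$ and $s_2\in H^0(Y,rL)$ such that $s_1^r$ and $s_2$ restrict to a basis of $H^0(Z,rL)$. The sections $s_0,s_1,s_2$ have no common zeros, and define a morphism
$$
g\colon Y\to P=\PP(1,1,r)
$$
to the plane or the quadratic cone, with $g^*\cO_P(r)\cong\cO_Y(rL)$. It is finite because $L$ is ample, and its degree is $(rL)^2/r=2$.

Let $\sigma$ be the non-trivial automorphism of $\KK(Y)$ over $\KK(P)$ if this extension is separable, and the identity otherwise. It acts regularly on $Y$, which is the normalization of $P$ in $\KK(Y)$. In both cases the norm of a function $u$ is $u\cdot\sigma^*u$, so $D+\sigma^*D=g^*g_*D$. The class group of $P$ has rank $1$, and hence this divisor is numerically proportional to $L$. Intersecting with~$L=\sigma^*L$ gives the coefficient.
\end{proof}

\end{document}
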